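\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\mult}{mult}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vm}{\vec{m}}
\newcommand{\vc}{\vec{c}}
\newcommand{\ve}{\vec{e}}

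\title{Two Length Formulas for One Dimensional Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give shorter proofs of Svoray's two main theorems on one dimensional local rings, under the original hypotheses. We show that the second Drozd--Ro\u{\i}ter condition yields a closed formula for the semigroup of values in terms of the multiplicity vector and the conductor. The list of semigroups of rings of finite Cohen--Macaulay type, Gorenstein or not, follows by checking when this formula defines a semigroup. In addition, we derive the sharp lower bounds for the Milnor number, with their equality cases, from a single identity of lengths.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider a one dimensional Noetherian local ring $(R,\m,\kappa)$ which is reduced, Nagata and strictly Henselian, of any characteristic. Its normalization $V$ is a product of DVRs, one for each of its minimal primes $\p_1,\dots,\p_r$. We are concerned with two invariants of the inclusion $R\subset V$: the Milnor number $\mu(R)=2\delta(R)-r+1$, where $\delta(R)=\length(V/R)$, and the semigroup of values $\nu(R)\subset\N^r$.\\

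The expression $2\delta-r+1$ comes from Milnor's formula for complex plane curves~\cite{Mil}, which Buchweitz and Greuel~\cite{BG} extended to all reduced complex curves. Svoray~\cite{Svo} took it as a definition for the rings above and proved the following theorem. Here $e=\edim(R)$, and a \emph{regular ring with parameters} $x_1,\dots,x_s$ means a complete regular local ring of dimension $s$ whose maximal ideal they generate.

\begin{theoremA}[Svoray]\leavevmode
\begin{enumerate}
\item (Corollary~\ref{cor:small}) We have $\mu(R)=0$ exactly when $R$ is a DVR, and $\mu(R)=1$ exactly when $\hat R\cong S/\langle xy\rangle$. For $\chara(\kappa)\neq2$, we have $\mu(R)=2$ exactly when $\hat R\cong S/\langle x^2+y^3\rangle$ or $\hat R\cong S'/\langle xy,xz,yz\rangle$. Here $S$ and $S'$ are regular rings with parameters $x,y$ and $x,y,z$.
\item (Proposition~\ref{prop:additive}) With $i(I,J)=\length(R/(I+J))$,
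\[
\mu(R)-1=\sum_{j=1}^r(\mu(R/\p_j)-1)+2\sum_{j=2}^r i(\p_j,\p_1\cap\dots\cap\p_{j-1}).
\]
For $e\leq2$ the last sum is $\sum_{k<j}i(\p_k,\p_j)$.
\item (Proposition~\ref{prop:axes}) We have $\mu(R)\geq r-1$. Equality holds exactly when $\hat R\cong S/\langle x_ix_j\colon i\neq j\rangle$ for a regular ring $S$ with parameters $x_1,\dots,x_r$.
\item (Theorem~\ref{thm:bound}, Corollary~\ref{cor:plane}) If $R$ is not regular, then
\[
\mu(R)\geq2\Phi(r,e)-r+1,\qquad \Phi(r,e)=\sum_{d\geq0}\max\left(0,\ r-\tbinom{d+e-1}{e-1}\right).
\]
Equality holds exactly when the branches $R/\p_i$ are regular and their tangent directions are in generic position. For $e=2$ the bound is $(r-1)^2$. If also $r\geq2$, it is attained exactly when $\hat R\cong S/\langle\prod_{i=1}^r(x+u_iy)\rangle$, where $S$ is regular with parameters $x,y$, and all $u_i$ and all $u_i-u_j$ with $i\neq j$ are units.
\item (Proposition~\ref{prop:axes}) If $R$ is Gorenstein with at least three branches, then $\mu(R)\geq r+1$.
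\item (Proposition~\ref{prop:additive}) If $R$ is a residually rational domain, its blow up $R^{(1)}$ at $\m$ satisfies $\mu(R)-\mu(R^{(1)})=2\length(R^{(1)}/R)$.
\end{enumerate}
\end{theoremA}

The fourth item is the hardest. Its proof in~\cite{Svo} uses a superficial element, the blow up, Northcott's formula for the first Hilbert coefficient, and a comparison of two filtrations. In Section~\ref{sec:milnor} we replace these by computing the length of $V/\m^n$ in two ways, for one value of $n$. The case $n=1$ gives the first, third and fifth items. The second and sixth items already have short proofs, which we include for completeness.\\

The second theorem concerns finite Cohen--Macaulay type, i.e.\ having only finitely many indecomposable maximal Cohen--Macaulay modules up to isomorphism. In dimension one this is decided by the Drozd--Ro\u{\i}ter conditions~\cite{DR,GR,Cim}. Greuel and Kn\"orrer~\cite{GK} showed that a complex curve singularity satisfies them exactly when it birationally dominates an ADE singularity; for other fields, see~\cite{KS,Wie}. Over $\mathbb{C}$, Hof and N\'emethi~\cite{HN} study the Cohen--Macaulay type through lattice homology and the motivic Poincar\'e series. The following classification holds in every characteristic, including mixed characteristic.

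\begin{theoremB}[Svoray]
Let $R$ be residually rational.
\begin{enumerate}
\item (Theorem~\ref{thm:classification}, Proposition~\ref{prop:gor}) Up to a permutation of the coordinates, the following are equivalent: $R$ has finite Cohen--Macaulay type; $\nu(R)$ appears in Table~\ref{tab}; $\nu(R)$ contains the semigroup $\Sigma(X)$ of an ADE singularity $X$. When they hold, $R$ is Gorenstein exactly when $\nu(R)$ is in the upper part of the table. For every $R$, the semigroup $\nu(R)$ decides both finite Cohen--Macaulay type and the Gorenstein property.
\item (Propositions~\ref{prop:gor} and~\ref{prop:ADE}) Suppose that $R$ is not regular and has finite Cohen--Macaulay type. Then $\edim(R)=2$ if $R$ is Gorenstein, and $\mult(R)=\edim(R)=3$ otherwise. If $R$ is Gorenstein and $\chara(\kappa)\neq2$, it is equisingular to the ADE singularity $X$ with $\nu(R)=\Sigma(X)$.
\item (Theorem~\ref{thm:classification}) Let $R$ instead be a non-regular, residually rational, one dimensional complete local domain with an arbitrary residue field. Then $R$ has finite Cohen--Macaulay type exactly when its semigroup of values is a numerical semigroup of Table~\ref{tab} other than $\N$.
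\end{enumerate}
\end{theoremB}

\begin{table}[!htbp]
\centering
\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|>{\raggedright\arraybackslash}p{5.9cm}|c|c|}
\hline
$X$ & $\vm$ & $\vc$ & $\nu(R)$ & $\delta$ & $\beta$\\ \hline\hline
\multicolumn{6}{|c|}{\textit{Gorenstein: the ADE semigroups $\Sigma(X)$}}\\ \hline
$A_0$ & $1$ & $0$ & $\N$ & $0$ & \\ \hline
$A_{2n}$ & $2$ & $2n$ & $\lceil2,2n+1\rfloor$ & $n$ & \\ \hline
$A_{2n+1}$ & $(1,1)$ & $(n+1,n+1)$ & $\lceil(1,1)\rfloor\cup(\vc+\N^2)$ & $n+1$ & \\ \hline
$D_{2n}$ & $(1,1,1)$ & $(2,n,n)$ & $\{0\}\cup\{(a,k,k)\colon a\geq1,\ 1\leq k<n\}$\newline $\cup\,\{(1,n-1,l),(1,l,n-1)\colon l\geq n\}$\newline $\cup\,(\vc+\N^3)$ & $n+1$ & $(1,n-1,n)$\\ \hline
$D_{2n+1}$ & $(1,2)$ & $(2,2n)$ & $\{0\}\cup\{(a,2k)\colon a\geq1,\ 1\leq k<n\}$\newline $\cup\,\{(1,2n-1)\}\cup(\vc+\N^2)$ & $n+1$ & $(1,2n-1)$\\ \hline
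$E_6$ & $3$ & $6$ & $\lceil3,4\rfloor$ & $3$ & $4$\\ \hline
$E_7$ & $(1,2)$ & $(3,5)$ & $\lceil(1,2)\rfloor\cup\{(a,3)\colon a\geq2\}\cup(\vc+\N^2)$ & $4$ & $(2,3)$\\ \hline
$E_8$ & $3$ & $8$ & $\lceil3,5\rfloor$ & $4$ & $5$\\ \hline\hline
\multicolumn{6}{|c|}{\textit{Not Gorenstein}}\\ \hline
 & $3$ & $3$ & $\lceil3,4,5\rfloor$ & $2$ & \\ \hline
 & $3$ & $5$ & $\lceil3,5,7\rfloor$ & $3$ & \\ \hline
$L\vee A_{2n}$ & $(1,2)$ & $(1,2n)$ & $\{0\}\cup\{(a,b)\colon a\geq1,\ 0\neq b\in\Sigma(A_{2n})\}$ & $n+1$ & \\ \hline
$L\vee A_{2n+1}$ & $(1,1,1)$ & $(1,n+1,n+1)$ & $\{0\}\cup\{(a,k,k)\colon a,k\geq1\}\cup(\vc+\N^3)$ & $n+2$ & \\ \hline
$\Theta$ & $(1,2)$ & $(2,3)$ & $\{0,(1,2)\}\cup(\vc+\N^2)$ & $3$ & \\ \hline
\end{tabular}
\caption{The semigroups listed in~\cite{Svo}, with their multiplicity vectors $\vm$ and conductor vectors $\vc$. The ranges are $n\geq1$ in the two rows involving $A_{2n}$, $n\geq0$ in the two involving $A_{2n+1}$, and $n\geq2$ in type $D$. In types $D$ and $E$, the last column gives an element $\beta\in\Sigma(X)\setminus\{0,\vm\}$ with $\beta\not\geq2\vm$.}\label{tab}
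\end{table}

The only earlier proof we know in this generality is that of~\cite{Svo}, which treats domains, Gorenstein rings and non-Gorenstein rings by separate methods. For Gorenstein rings it finds the conductor by duality and computes each semigroup from elements of a hypersurface ring. For the others it classifies the possible blow ups. We start from the same Drozd--Ro\u{\i}ter criterion and replace all three arguments by one observation. If $(\m V+R)/R$ is cyclic then its submodules form a chain, and this forces
\[
\length\frac{V(\alpha)+R}{R}=\min\{k\geq0\colon\alpha+k\vm\geq\vc\,\}\qquad\text{for }\alpha\geq\vm,
\]
where $V(\alpha)$ consists of the elements of $V$ of value at least $\alpha$. In Section~\ref{sec:semigroup} we deduce a formula for $\nu(R)$ in terms of $\vm$ and $\vc$. In Section~\ref{sec:FCMT} we obtain the table from the fact that a sum of two values is a value. Finally, in Section~\ref{sec:gor} we identify the Gorenstein rows. No earlier classification, and no result of~\cite{Svo}, is used.\\

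\noindent\textbf{Notations}: We write $\N=\{0,1,2,\dots\}$ and compare vectors coordinate by coordinate. The unit vectors are $\ve_i$, the sum of the coordinates of $\alpha$ is $|\alpha|$, and $\lceil\alpha,\alpha',\dots\rfloor$ is the monoid generated by $\alpha,\alpha',\dots$. We write $V=\prod_{i=1}^rV_i$, where $V_i$ is the normalization of $R/\p_i$, with uniformizer $\pi_i$ and valuation $\nu_i$, and we put $\nu=(\nu_1,\dots,\nu_r)$, with $\nu_i(0)=\infty$. Then $\nu(R)$ is the set of values of the non zero divisors of $R$. The ring $R$ is \emph{residually rational} if every $V_i$ has residue field $\kappa$. Two such rings are \emph{equisingular} if their semigroups agree up to a permutation of the coordinates. The conductor $\mathfrak{c}$ is the largest ideal of $V$ inside $R$. Lengths are taken over $R$.

\section{The Milnor Number $\mu(R)$}\label{sec:milnor}

In this section we prove Theorem A. The ring $R$ is as in the introduction, and need not be residually rational. We put $M=\length(V/\m V)$ and $H(d)=\dim_\kappa(\m^d/\m^{d+1})$, and we begin with the textbook facts that we need.

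\begin{remark}\label{rem:facts}
\begin{enumerate}
\item The module $V/R$ has finite length. Hence $\mult(R)=M$, and $\length(R/gR)=\length(V/gV)$ for every non zero divisor $g$. This holds for any one dimensional reduced local ring with finite normalization (see~\cite[Section 11.2]{HS}).
\item The completion $\hat R$ is reduced with normalization $\hat V=\prod_i\hat V_i$, and $\hat V/\hat R=V/R$ (see~\cite[Tags 0C3V, 0C3W]{Stacks}). So the invariants in Theorem A can be computed in $\hat R$.
\item By Cohen's structure theorem, $\hat R$ is a quotient of a complete regular local ring $S$ of dimension $e$. Minimal generators of $\m$ lift to parameters of $S$. If $e=2$ then, $S$ being a UFD, $\hat R=S/\langle f_1\cdots f_r\rangle$ with pairwise non-associate primes $f_i$.
\item The ring $R$ is Gorenstein if and only if $\length(V/\mathfrak{c})=2\delta(R)$ (see~\cite[Section 12.2]{HS}).
\end{enumerate}
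\end{remark}

The following is our first length formula.

\begin{lemma}\label{lem:identity}
For every $n\geq1$,
\begin{equation}\label{eq:first}
\delta(R)=nM-\sum_{d<n}H(d)+\length(\m^nV/\m^n).
\end{equation}
Moreover $M\geq r$, with equality if and only if every branch is regular.
\end{lemma}

\begin{proof}
The ideal $\m V$ is generated by a non zero divisor of $V$, so $\length(V/\m^nV)=nM$. Now compute the length of $V/\m^n$ along $\m^n\subset R\subset V$ and along $\m^n\subset\m^nV\subset V$. Next, $M=\sum_i\length(V_i/\m V_i)$. By Nakayama's lemma the $i$-th summand is $1$ exactly when $R\to V_i$ is onto, i.e.\ when $R/\p_i$ is regular.
\end{proof}

Let $C(d)=\binom{d+e-1}{e-1}$ be the dimension of the space $\kappa[X_1,\dots,X_e]_d$ of forms of degree $d$.

\begin{definition}
Suppose that the branches are regular, and let $x_1,\dots,x_e$ generate $\m$. Let $\xi_i\in\kappa^e$ be the vector of residues of $x_1/\pi_i,\dots,x_e/\pi_i\in V_i$. The points $[\xi_i]\in\mathbb{P}^{e-1}(\kappa)$ are the \emph{tangent directions}. They are \emph{in generic position} if for every $d$ the map $\varepsilon_d\colon\kappa[X_1,\dots,X_e]_d\to\kappa^r$, $F\mapsto(F(\xi_i))_i$, has rank $\min(r,C(d))$.
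\end{definition}

For earlier work on the delta invariant and the conductor of branches in generic position, see~\cite{Gre,Ore}.

\begin{theorem}\label{thm:bound}
If $R$ is not regular then $\delta(R)\geq\Phi(r,e)$. Equality holds if and only if the branches are regular and their tangent directions are in generic position.
\end{theorem}

\begin{proof}
As $e\geq2$, the sequence $C(d)$ is strictly increasing. Let $n\geq1$ be the least integer with $C(n)>r$. Then $\Phi(r,e)=\sum_{d<n}(r-C(d))$, and~\eqref{eq:first} becomes
\[
\delta(R)-\Phi(r,e)=n(M-r)+\sum_{d<n}\bigl(C(d)-H(d)\bigr)+\length(\m^nV/\m^n).
\]
All terms on the right are nonnegative, which proves the bound. The first vanishes exactly when the branches are regular, so assume that they are. Then $\varepsilon_d$ is the composite
\[
\kappa[X_1,\dots,X_e]_d\twoheadrightarrow\m^d/\m^{d+1}\to\m^dV/\m^{d+1}V\cong\kappa^r,
\]
and generic position says that $\varepsilon_d$ is injective for $d<n$ and onto for $d\geq n$. If this holds, then $H(d)=C(d)$ for $d<n$, and $\m^nV=\m^n$ by Nakayama's lemma, so we have equality.

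Conversely, equality gives $H(n-1)=C(n-1)$ and $\m^dV=\m^d$ for all $d\geq n$. Hence $\varepsilon_d$ is onto for $d\geq n$, and both arrows are injective for $d=n-1$. If $d<n$ and $\varepsilon_d(F)=0$, then $\varepsilon_{n-1}(X_1^{n-1-d}F)=0$, so $F=0$.
\end{proof}

\begin{corollary}\label{cor:plane}
The assertions for $e=2$ in the fourth item of Theorem A hold.
\end{corollary}

\begin{proof}
We have $\Phi(r,2)=r(r-1)/2$, and by polynomial interpolation, points of $\mathbb{P}^1$ are in generic position exactly when they are distinct. Write $\hat R=S/\langle f_1\cdots f_r\rangle$. The $i$-th branch is regular exactly when the linear part of $f_i$ is nonzero, and its tangent direction is then the zero of this linear part. So equality holds exactly when the linear parts are nonzero and pairwise non-proportional. This is the case for the stated normal form. Conversely, in this case we can choose parameters $x,y$ proportional to none of the linear parts, since $\kappa$ is infinite. Then $f_i=a_ix+b_iy$ with units $a_i,b_i$, and we take $u_i=b_i/a_i$.
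\end{proof}

For $n=1$, formula~\eqref{eq:first} reads
\begin{equation}\label{eq:n1}
\mu(R)=r-1+2(M-r)+2\length(\m V/\m).
\end{equation}

\begin{remark}\label{rem:iso}
If $\m=\m V$, then $H(d)=M$ for all $d\geq1$, and in particular $e=M$. Suppose further that a Noetherian local ring $T$, whose Hilbert function is bounded by $M$, maps onto $\hat R$. This map is bijective on associated graded rings, so it is an isomorphism by Krull's intersection theorem.
\end{remark}

\begin{proposition}\label{prop:axes}
The third and fifth items of Theorem A hold.
\end{proposition}

\begin{proof}
By~\eqref{eq:n1}, $\mu(R)\geq r-1$, and equality means that the branches are regular and $\m=\m V=\prod_i\pi_iV_i$. In that case $\m$ is minimally generated by the elements $x_i=(0,\dots,\pi_i,\dots,0)$, whose pairwise products vanish. Lifting them to parameters of $S$ gives a surjection from $T=S/\langle x_ix_j\colon i\neq j\rangle$ to $\hat R$. The $d$-th graded piece of $T$ is spanned by $x_1^d,\dots,x_r^d$, so $T\cong\hat R$ by Remark~\ref{rem:iso}.

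Conversely, in such a ring $T$ let $P_i=\langle x_j\colon j\neq i\rangle$. Then $T/P_i$ is a DVR with uniformizer $x_i$, and $x_iP_i=0$. So $T\to\prod_iT/P_i$ maps the maximal ideal $\sum_ix_iT$ bijectively onto $\prod_ix_i(T/P_i)$. Hence $\prod_iT/P_i$ is the normalization of $T$, and $\mu(T)=\delta(T)=r-1$.

If $R$ is Gorenstein and $\mu(R)=r-1$, then $\m V\subset\mathfrak{c}$, so $2(r-1)=\length(V/\mathfrak{c})\leq M=r$ and $r\leq2$. The fifth item follows, as $\mu(R)-(r-1)$ is even.
\end{proof}

The next lemma is used again in Section~\ref{sec:gor}.

\begin{lemma}\label{lem:binomial}
Let $S$ be regular with parameters $u,v$, and let $p,q\geq2$ be coprime. Then $S/\langle u^p+v^q\rangle$ is a residually rational domain, in which $v$ has value $p$ and $u$ has value $q$.
\end{lemma}

\begin{proof}
Let $h$ be a prime factor of $u^p+v^q$. Let $\ord$ and $d$ be the valuation and the residue degree of the normalization of $S/\langle h\rangle$. From $p\ord(u)=q\ord(v)$ we see that $\length_S(S/\langle h,v\rangle)=d\ord(v)$ is a positive multiple of $dp$. Computing in the DVR $S/\langle v\rangle$, these lengths add up to $p$ over the prime factors of $u^p+v^q$, counted with multiplicity. So there is a single factor, $d=1$ and $\ord(v)=p$.
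\end{proof}

\begin{corollary}\label{cor:small}
The first item of Theorem A holds.
\end{corollary}

\begin{proof}
By~\eqref{eq:n1}, if $\mu(R)\leq2$ then either $\mu(R)=r-1$, which is covered by Proposition~\ref{prop:axes}, or $r=1$ and $\mu(R)=2$. In the latter case $R$ is not regular, so~\eqref{eq:n1} gives $M=2$ and $\m=\m V$. Let $\chara(\kappa)\neq2$. Then $\kappa$ has no quadratic extension, so $V$ has residue field $\kappa$ and $\m=\pi_1^2V$. Thus $x=\pi_1^3$ and $y=-\pi_1^2$ generate $\m$, and $T=S/\langle x^2+y^3\rangle$ maps onto $\hat R$. The $d$-th graded piece of $T$ is spanned by $y^d$ and $xy^{d-1}$, so $T\cong\hat R$ by Remark~\ref{rem:iso}.

Conversely, let $R=S/\langle x^2+y^3\rangle$. By Lemma~\ref{lem:binomial}, $r=1$, $M=2$, and $x,y$ span $\m V/\m^2V$. So $\m=\m V$ by Nakayama's lemma, and $\mu(R)=2$ by~\eqref{eq:n1}.
\end{proof}

We end this section with the two additivity statements. The argument is the classical one for Hironaka's formula~\cite{Hir,BG}, as in~\cite{Svo}.

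\begin{proposition}\label{prop:additive}
The second and sixth items of Theorem A hold.
\end{proposition}

\begin{proof}
Let $I_j=\p_1\cap\dots\cap\p_j$. The inclusion $R/I_j\subset R/I_{j-1}\times R/\p_j$ has cokernel $R/(I_{j-1}+\p_j)$, and both rings have the same normalization. So $\delta(R/I_j)=\delta(R/I_{j-1})+\delta(R/\p_j)+i(\p_j,I_{j-1})$, and we sum over $j$. If $e=2$, then $i(\p_j,I_{j-1})$ is the colength of $f_1\cdots f_{j-1}$ in the one dimensional domain $S/\langle f_j\rangle$, and colength is additive on products. If $e=1$ both sums are empty.

In the sixth item, $R\subset R^{(1)}\subset V$. So $R^{(1)}$ is a local domain with residue field $\kappa$ and normalization $V$, and $\delta(R)-\delta(R^{(1)})=\length(R^{(1)}/R)$.
\end{proof}

\section{The Semigroup $\nu(R)$}\label{sec:semigroup}

In this section we compute $\nu(R)$ whenever the module $Q=(\m V+R)/R$ is cyclic. Here and in Section~\ref{sec:FCMT} we only assume that $R$ is a one dimensional reduced Noetherian local ring, that $V$ is finite over $R$ and is a product of $r$ DVRs with residue field $\kappa$, and that \emph{$\kappa$ is infinite or $r=1$}. This covers all three items of Theorem B. By the first item of Remark~\ref{rem:facts} we have $\nu_i(g)=\length(R/(\p_i+gR))$, so $\nu(R)$ is the semigroup defined in~\cite{Svo}, also denoted there by $\Gamma(R)$ when $r=1$.

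\begin{notation}
For $\alpha\in\N^r$ we put
\[
V(\alpha)=\prod_i\pi_i^{\alpha_i}V_i,\qquad R(\alpha)=R\cap V(\alpha),\qquad \ell(\alpha)=\length\frac{V(\alpha)+R}{R}.
\]
The \emph{multiplicity vector} $\vm$ and the \emph{conductor vector} $\vc$ are defined by $\m V=V(\vm)$ and $\mathfrak{c}=V(\vc)$. Thus $|\vm|=\mult(R)$, every nonzero value is at least $\vm$, and $V(\alpha)\subset R$ exactly when $\alpha\geq\vc$. If $|\vm|=1$ then $R=V$ by Nakayama's lemma. Otherwise $\mathfrak{c}\subset\m$, so $\vc\geq\vm$.
\end{notation}

The following link between values and lengths is standard (compare~\cite{CDK,BDF,Svo}).

\begin{lemma}\label{lem:values}
\begin{enumerate}
\item We have $\alpha\in\nu(R)$ if and only if $\ell(\alpha+\ve_i)=\ell(\alpha)$ for every $i$.
\item There is some $t\in\m$ with $\nu(t)=\vm$, and so $\m V=tV$.
\item The set $\nu(R)$ determines $\ell$, and hence $\delta(R)$ and $\vc$.
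\end{enumerate}
\end{lemma}

\begin{proof}
The difference $\ell(\alpha)-\ell(\alpha+\ve_i)$ is the length of the cokernel of $R(\alpha)\to V(\alpha)/V(\alpha+\ve_i)\cong\kappa$. So it is $0$ if $R(\alpha+\ve_i)\neq R(\alpha)$, and $1$ otherwise. Now $\alpha\in\nu(R)$ means that $R(\alpha)$ is not the union of the submodules $R(\alpha+\ve_i)$. They all contain $\m R(\alpha)$, and a $\kappa$-vector space is not a union of $r$ proper subspaces. So $\alpha\in\nu(R)$ exactly when they are all proper. This proves the first item, and also the second, since they are all proper for $\alpha=\vm$ by the definition of $\vm$.

Adding a high power of $t$ to an element makes it a non zero divisor and keeps the finite coordinates of its value. Hence $R(\alpha+\ve_i)\neq R(\alpha)$ exactly when some $\gamma\in\nu(R)$ has $\gamma\geq\alpha$ and $\gamma_i=\alpha_i$. Thus $\nu(R)$ determines the differences of $\ell$, and so $\ell$ itself, which vanishes for large $\alpha$. Finally, $\delta(R)=\ell(0)$, and $\vc$ is the least zero of $\ell$.
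\end{proof}

We fix such an element $t$ from now on.

\begin{definition}\label{def:gap}
A vector $\alpha\geq\vm$ is a \emph{gap} of the pair $(\vm,\vc)$ if, for some integer $k\geq0$, the vector $\vc-\alpha-k\vm$ has exactly one positive coordinate, and this coordinate is $1$. The set $\Sigma(\vm,\vc)$ consists of $0$ and of all $\alpha\geq\vm$ which are not gaps.
\end{definition}

It is well known that the gaps with $k=0$ are never values~\cite{Del,CDK}, and so $\nu(R)\subset\Sigma(\vm,\vc)$ for every $R$. The point of the next theorem is the reverse inclusion. The chain of submodules in its proof is analogous to the chain of overrings of a ring of multiplicity two, for which $V/R$ itself is cyclic (see~\cite{Bass} and~\cite[Chapter 4]{LW}).

\begin{theorem}\label{thm:formula}
Assume that $Q$ is cyclic. Then
\begin{equation}\label{eq:second}
\ell(\alpha)=\min\{k\geq0\colon\alpha+k\vm\geq\vc\,\}\qquad\text{for all }\alpha\geq\vm.
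\end{equation}
Consequently $\nu(R)=\Sigma(\vm,\vc)$ and $\delta(R)=|\vm|-1+\min\{k\geq0\colon(k+1)\vm\geq\vc\,\}$.
\end{theorem}

\begin{proof}
Write $Q\cong R/I$. Since $\m V=tV$ we have $\m Q=tQ$. So $R/I$ is zero or an Artinian local ring whose maximal ideal is generated by $t$, and its ideals are the $\langle t^j\rangle$. Therefore the length of any submodule of $Q$ is the least $k\geq0$ such that $t^k$ kills it. For $\alpha\geq\vm$, the module $(V(\alpha)+R)/R$ is a submodule of $Q$. It is killed by $t^k$ exactly when $V(\alpha+k\vm)\subset R$, i.e.\ when $\alpha+k\vm\geq\vc$. This proves~\eqref{eq:second}.

By~\eqref{eq:second}, $\ell(\alpha+\ve_i)<\ell(\alpha)$ exactly when some $k\geq0$ satisfies $\alpha+\ve_i+k\vm\geq\vc$ but not $\alpha+k\vm\geq\vc$. This happens for some $i$ exactly when $\alpha$ is a gap, so $\nu(R)=\Sigma(\vm,\vc)$ by Lemma~\ref{lem:values}. Finally, $\delta(R)=\length(V/(\m V+R))+\ell(\vm)=|\vm|-1+\ell(\vm)$.
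\end{proof}

In the other direction, one value is enough to show that $Q$ is cyclic. The description of $Q/\m Q$ that we use also appears in~\cite{Sto,Svo}.

\begin{lemma}\label{lem:witness}
The module $Q$ is cyclic if $|\vm|\leq2$. It is also cyclic if $|\vm|=3$ and there is some $\beta\in\nu(R)\setminus\{0,\vm\}$ with $\beta\not\geq2\vm$.
\end{lemma}

\begin{proof}
We have $Q\cong tV/\m$, so $Q/\m Q$ is the quotient of the $|\vm|$-dimensional space $tV/t^2V$ by the image of $\m$. This image contains the nonzero class of $t$, which settles the case $|\vm|\leq2$. An element $at+t^2v$, with $a\in R$ and $v\in V$, has value $\vm$ if $a$ is a unit, and value at least $2\vm$ otherwise. So an element of $\m$ of value $\beta$ is linearly independent of $t$ modulo $t^2V$, and again $\dim_\kappa(Q/\m Q)\leq1$.
\end{proof}

\section{Rings of Finite Cohen--Macaulay Type}\label{sec:FCMT}

In this section we derive Table~\ref{tab}. As in~\cite{Svo}, the only input from representation theory is the following criterion, which holds for every one dimensional reduced Noetherian local ring with finite normalization (see~\cite{DR,GR,Cim} and~\cite[Chapter 4]{LW}).

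\begin{theorem}[Drozd--Ro\u{\i}ter criterion]\label{thm:DR}
The ring $R$ has finite Cohen--Macaulay type if and only if $\dim_\kappa(V/\m V)\leq3$ and $Q$ is cyclic.
\end{theorem}

In view of Theorem~\ref{thm:formula}, what remains is a question about integers.

\begin{proposition}\label{prop:list}
Suppose that $2\leq|\vm|\leq3$ and $\vc\geq\vm$, and that $\Sigma=\Sigma(\vm,\vc)$ contains $\vm$ and is closed under addition. Then, after permuting the coordinates, $(\vm,\vc)$ is the pair in a row of Table~\ref{tab}. Moreover, the set displayed in each row is $\Sigma(\vm,\vc)$.
\end{proposition}

\begin{proof}
The coordinates of $\vm$ are positive, so there are three cases.

\emph{Case $\vm=m\in\{2,3\}$.} The gaps are the integers $a$ with $m\leq a<c$ and $a\equiv c-1\pmod m$. This gives the displayed sets. Since $m$ is not a gap, $c\not\equiv1\pmod m$. For $m=2$ this says $c=2n$. Let $m=3$. If $c\equiv0$, then $4\in\Sigma$, so $8\in\Sigma$ and $c\in\{3,6\}$. If $c\equiv2$, then $5\in\Sigma$, so $10\in\Sigma$ and $c\in\{5,8\}$.

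\emph{Case $\vm=(1,1)$ or $(1,1,1)$.} Here $\alpha\geq\vm$ is a gap exactly when the largest coordinate of $\vc-\alpha$ is positive and occurs only once. This gives the displayed sets. For example, for $\vc=(2,n,n)$ the non-gaps are the vectors with $\alpha\geq\vc$, or with $\alpha_2=\alpha_3<n$, or with $\alpha_1=1$ and $\min(\alpha_2,\alpha_3)=n-1$.

Since $\vm$ is not a gap, the largest coordinate of $\vc$ is repeated. For $r=2$ this is the row $A_{2n+1}$. For $r=3$, write $\vc=(c_1,c_1+s,c_1+s)$ with $s\geq0$. Then $(1,s+1,s+2)$ and $(1,s+2,s+1)$ lie in $\Sigma$, and their sum $\alpha$ satisfies
\[
\vc-\alpha=(c_1-2,\ c_1-s-3,\ c_1-s-3).
\]
As $\alpha$ is not a gap, $c_1\leq2$. These are the rows $L\vee A_{2n+1}$ and $D_{2n}$.

\emph{Case $\vm=(1,2)$.} Put $s=c_2-2c_1$. Solving for $k$ in Definition~\ref{def:gap}, we find that $(a,b)\geq(1,2)$ is a gap exactly when
\[
\text{(G1)}\ \ a<c_1,\ \ b-2a\geq s+2,\qquad\text{or}\qquad\text{(G2)}\ \ b<c_2,\ \ b\not\equiv c_2\ (\mathrm{mod}\ 2),\ \ b-2a<s.
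\]
The point $(1,2)$ satisfies (G1) if $s\leq-2$, and (G2) if $s$ is odd and positive. So either $s=-1$, or $s$ is even and nonnegative. If $s=-1$, then $(2,3)\in\Sigma$, so $(4,6)\in\Sigma$, and (G2) forces $c_2\leq6$. If $s\geq0$, then $(1,s+3)\in\Sigma$, so $(2,2s+6)\in\Sigma$, and (G1) forces $c_1\leq2$. We are left with the following vectors $\vc$, and removing their gaps gives the displayed sets.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Row & $\vc$ & Gaps (G1) & Gaps (G2)\\ \hline\hline
$\Theta$ & $(2,3)$ & $a=1$, $b>2a$ & $b=2$, $b<2a$\\ \hline
$E_7$ & $(3,5)$ & $a\leq2$, $b>2a$ & $b\in\{2,4\}$, $b<2a$\\ \hline
$L\vee A_{2n}$ & $(1,2n)$, $n\geq1$ & none & $b<2n$ odd\\ \hline
$D_{2n+1}$ & $(2,2n)$, $n\geq2$ & $a=1$, $b\geq2n$ & $b<2n$ odd, $(a,b)\neq(1,2n-1)$\\ \hline
\end{tabular}
\end{center}
Finally, in the row $A_0$ there are no gaps.
\end{proof}

\begin{theorem}\label{thm:classification}
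Up to a permutation of the coordinates, the following are equivalent:
\begin{enumerate}
\item $R$ has finite Cohen--Macaulay type,
\item $\nu(R)$ is one of the sets in Table~\ref{tab},
\item $\nu(R)$ contains one of the sets $\Sigma(X)$ in the upper part of Table~\ref{tab}.
\end{enumerate}
In this case $\vm$, $\vc$ and $\delta(R)$ are given by the row of $\nu(R)$.
\end{theorem}

\begin{proof}
Assume the first item. By Theorems~\ref{thm:DR} and~\ref{thm:formula}, $|\vm|\leq3$ and $\nu(R)=\Sigma(\vm,\vc)$. If $|\vm|=1$ we are in the row $A_0$, and otherwise Proposition~\ref{prop:list} applies. This gives the second item, and Theorem~\ref{thm:formula} gives the column $\delta$. Different rows display different sets, since in each row $\vm$ is the least nonzero element and $\vc$ is the least vector for which $\vc+\N^r$ lies in the set.

Assume the second item. A gap of $(\vm,\vc)$ is a gap of $(\vm,\vc+\vm)$, by replacing $k$ with $k+1$. So $\Sigma(\vm,\vc)\supset\Sigma(\vm,\vc+\vm)$. For each pair $(\vm,\vc)$ in the lower part of the table, $(\vm,\vc+\vm)$ is in the upper part: in order, we get $E_6$, $E_8$, $D_{2n+3}$, $D_{2n+4}$ and $E_7$. This gives the third item.

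Assume the third item, and let $\vm_X$ be the multiplicity vector in the row $X$. It is a nonzero value, so $\vm\leq\vm_X$ and $|\vm|\leq3$. If $|\vm|=3$, then $\vm=\vm_X$, and the last column of the table provides a value $\beta$ as in Lemma~\ref{lem:witness}. So $Q$ is cyclic in all cases, and Theorem~\ref{thm:DR} gives the first item.
\end{proof}

For $r=1$ there is no condition on $\kappa$, so this includes the third item of Theorem B.

\section{Gorenstein Rings and ADE Singularities}\label{sec:gor}

In this section we finish the proof of Theorem B. The ring $R$ is again as in the introduction, and is residually rational.

\begin{proposition}\label{prop:gor}
The semigroup $\nu(R)$ determines whether $R$ is Gorenstein. If $R$ has finite Cohen--Macaulay type, then the following are equivalent: $R$ is Gorenstein; $\nu(R)$ is in the upper part of Table~\ref{tab}; $\edim(R)\leq2$. If they fail, then $\mult(R)=\edim(R)=3$.
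\end{proposition}

\begin{proof}
By Remark~\ref{rem:facts}, $R$ is Gorenstein exactly when $|\vc\,|=2\delta(R)$, and $\nu(R)$ determines both sides by Lemma~\ref{lem:values}. In the table, $|\vc\,|=2\delta$ in the upper part and $|\vc\,|=2\delta-1$ in the lower part.

Let $R$ have finite Cohen--Macaulay type. The ring $R/tR$ has length $|\vm|\leq3$, and it has embedding dimension $\edim(R)-1$ because $t\notin\m^2$. It is Gorenstein exactly when $R$ is. If $\edim(R)\leq2$, its maximal ideal is principal, so it is Gorenstein. Otherwise $\edim(R)=|\vm|=3$, and its maximal ideal has length two and square zero, so it is not Gorenstein.
\end{proof}

It remains to check that the sets $\Sigma(X)$ are the semigroups of the ADE equations.

\begin{definition}\label{def:ADE}
Let $S$ be regular with parameters $x,y$, with a separably closed residue field of characteristic different from $2$. By Hensel's lemma there is some $\iota\in S$ with $\iota^2=-1$. Following~\cite{Svo}, $R$ is an \emph{ADE singularity of type $X$} if $\hat R\cong S/\langle f\rangle$ for such an $S$, where $f$ is given below and $n$ is as in Table~\ref{tab}.
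\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|c|}
\hline
$X$ & $f$ & $\nu(x)$ & $\nu(y)$\\ \hline\hline
$A_{2n}$ & $x^2+y^{2n+1}$ & $2n+1$ & $2$\\ \hline
$A_{2n+1}$ & $x^2+y^{2n+2}=(x+\iota y^{n+1})(x-\iota y^{n+1})$ & $(n+1,n+1)$ & $(1,1)$\\ \hline
$D_{2n}$ & $x(y^2+x^{2n-2})=x(y+\iota x^{n-1})(y-\iota x^{n-1})$ & $(\infty,1,1)$ & $(1,n-1,n-1)$\\ \hline
$D_{2n+1}$ & $x(y^2+x^{2n-1})$ & $(\infty,2)$ & $(1,2n-1)$\\ \hline
$E_6$ & $x^3+y^4$ & $4$ & $3$\\ \hline
$E_7$ & $x(x^2+y^3)$ & $(\infty,3)$ & $(1,2)$\\ \hline
$E_8$ & $x^3+y^5$ & $5$ & $3$\\ \hline
\end{tabular}
\end{center}
\end{definition}

\begin{proposition}\label{prop:ADE}
Each ring $S/\langle f\rangle$ above is reduced and residually rational, and an ADE singularity of type $X$ has semigroup $\Sigma(X)$. Hence, if $\chara(\kappa)\neq2$ and $R$ is Gorenstein, not regular and of finite Cohen--Macaulay type, then $R$ is equisingular to the ADE singularity $X$ with $\nu(R)=\Sigma(X)$.
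\end{proposition}

\begin{proof}
Completion changes neither the residue fields of the $V_i$ nor the function $\ell$, so by Lemma~\ref{lem:values} it is enough to treat $R=S/\langle f\rangle$. The displayed factors $f_i$ of $f$ are pairwise non-associate, and each one either defines a DVR or is covered by Lemma~\ref{lem:binomial}. So $R$ is reduced and residually rational, and $x,y$ have the listed values. Thus $\vm=\min(\nu(x),\nu(y))$ is as in the row $X$ of Table~\ref{tab}. In types $D_{2n}$, $D_{2n+1}$, $E_6$, $E_7$ and $E_8$, the vector $\beta$ of that row is the value of
\[
y-\iota x^{n-1}+x^n,\qquad y,\qquad x,\qquad x+y^2,\qquad x,
\]
respectively. So $R$ has finite Cohen--Macaulay type by Lemma~\ref{lem:witness} and Theorem~\ref{thm:DR}. As a hypersurface is Gorenstein, $\nu(R)$ lies in a row of the upper part with the same $\vm$ as $X$.

For $D_{2n+1}$, $E_6$, $E_7$ and $E_8$, the only such row whose set contains $\beta$ is $X$. For $A_{2n+1}$ and $D_{2n}$, each map $R\to V_i$ is onto. So the elements of $R$ which vanish on all other branches form the ideal $(f/f_i)V_i$, and $c_i=\nu_i(f/f_i)$. This gives $\vc=(n+1,n+1)$ and $\vc=(2,n,n)$, respectively. For $A_{2n}$, the odd value $2n+1$ shows that $c\leq2n$. The element $x/y\in V$ has value $2n-1$ and is not in $R$, since $\m$ is not principal. So $c=2n$.

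The last assertion now follows from Proposition~\ref{prop:gor}.
\end{proof}

\begin{remark}
The rows in the lower part of the table also occur. Let $R$ be of type $D$ or $E$, so that $\vc\geq2\vm$, and put $R'=R+V(\vc-\vm)$. This is a local ring with the same $\vm$, and its module $Q$ is a quotient of that of $R$. As the submodules of $Q$ form a chain, for $\alpha\geq\vm$ we have $V(\alpha)\subset R'$ exactly when $\ell(\alpha)\leq\ell(\vc-\vm)=1$, i.e.\ when $\alpha\geq\vc-\vm$. So $\nu(R')=\Sigma(\vm,\vc-\vm)$ by Theorem~\ref{thm:formula}.
\end{remark}

\end{document}
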